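\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\Z{{\bf Z}}\def\C{{\bf C}}\def\Q{{\bf Q}}\def\F{{\bf F}}
\def\cF{\mathcal{F}}
\def\wX{{\widetilde X}}\def\wZ{{\widetilde Z}}\def\wK{{\widetilde K}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\CH}{CH}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theAlph}{Theorem}
\renewcommand{\thetheAlph}{\Alph{theAlph}}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title{The Albanese degree of a rational cohomology torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs formed by the dimension and the Albanese degree of a rational cohomology torus of general type, with no assumption on the singularities. The main step concerns primitive varieties with vanishing holomorphic Euler characteristic. We show that their Albanese morphism has solvable monodromy and that every prime factor of its degree occurs at least twice, and we express the least dimension in which a given degree occurs in terms of coverings of finite vector spaces. We also classify minimal primitive varieties, and prove that a normal finite cover of an abelian variety is a rational cohomology torus exactly when its geometric genus is one.
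\end{abstract}

\maketitle

\section*{Introduction}

A compact K\"ahler manifold with the integral cohomology ring of a complex torus is a complex torus (\cite[Theorem 70]{cat}). Debarre, Jiang, and Lahoz showed in \cite{DJL} that this fails with rational coefficients. They call a normal compact K\"ahler space $X$ a \emph{rational cohomology torus} if the cup product identifies $H^\bullet(X,\Q)$ with $\bigwedge^\bullet H^1(X,\Q)$. Such a space has a finite surjective Albanese morphism $a_X\colon X\to A_X$, whose degree $d$ we call the \emph{Albanese degree}. Successive Iitaka fibrations reduce the study of these spaces to the case where $X$ is projective of general type (\cite[Theorem A]{DJL}).

In that case, and assuming that $X$ has rational singularities, \cite[Theorems C and D]{DJL} give two restrictions. The degree $d$ is divisible by the square of some prime, and the number of simple factors of $A_X$ exceeds the smallest prime factor of $d$. Our aim is to replace these restrictions by necessary and sufficient conditions.

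We begin by removing the hypothesis on the singularities. Write $p_g(X)$ and $\chi(X)$ for $h^0(\omega_\wX)$ and $\chi(\omega_\wX)$, where $\wX$ is a desingularization of $X$.

\begin{theAlph}\label{A}
A normal projective variety $X$ is a rational cohomology torus if, and only if, $p_g(X)=1$ and there is a finite morphism $f$ from $X$ onto an abelian variety $A$. In that case, $f_*\colon\CH_\bullet(X)_\Q\to\CH_\bullet(A)_\Q$ is an isomorphism.
\end{theAlph}

Jiang and Yin proved this for abelian covers with quotient singularities (\cite[Theorem 1.2 and Remark 1.3]{JY}). The last assertion answers \cite[Question 1.1]{JY}.

The next result is the optimal form of \cite[Theorems C and D]{DJL}.

\begin{theAlph}\label{B}
There exists a rational cohomology torus of general type of dimension $n$ and Albanese degree $d$ if, and only if, for some prime $p$,
\begin{itemize}
\item either $d=p^2$ and $n=p+1$;
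\item or $p^2\mid d$ and $n\ge p+2$.
\end{itemize}
The same holds with the dimension replaced by the number of simple factors of the Albanese variety. All these pairs are realized with quotient singularities.
\end{theAlph}

For instance, degree $50$ occurs exactly in dimensions $\ge7$, whereas the results of \cite{DJL} exclude only dimensions $\le3$.

Theorem \ref{B} comes from a finer statement about the building blocks of varieties with $\chi=0$. A smooth projective variety $X$ of general type, of maximal Albanese dimension, and with $\chi(X)=0$ is \emph{primitive} if no proper smooth subvariety through a very general point has $\chi=0$. It is \emph{minimal primitive} if, in addition, no variety of general type lies strictly between $X$ and $A_X$, up to birational equivalence (\cite{CJ}, \cite[Definition 3.2]{DJL}).

A union is \emph{irredundant} if none of its members can be omitted. Let $c_p(a)$ be the least $k$ such that $\F_p^a$ is an irredundant union of $k$ proper linear subspaces with zero intersection. Thus $c_p(1)=\infty$ and $c_p(2)=p+1$, and we will see that $c_p(a)$ is finite for $a\ge2$. For $d=\prod_{p\mid d}p^{a_p}$, set
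\[c(d):=1+\sum_{p\mid d}\bigl(c_p(a_p)-1\bigr).\]

\begin{theAlph}\label{C}
Let $d=\prod_{p\mid d}p^{a_p}>1$ be an integer.
\begin{itemize}
\item[1)] If $X$ is primitive with Albanese degree $d$, the monodromy group of $a_X$ is solvable, $p^2\mid d$ for \emph{every} prime $p\mid d$, and $A_X$ has at least $c(d)$ simple factors.
\item[2)] Assume $a_p\ge2$ for all $p\mid d$. For each $n\ge c(d)$, there is a primitive variety $X$ of dimension $n$ and Albanese degree $d$ such that $A_X$ has exactly $c(d)$ simple factors. For $n$ large, $X$ may be chosen birational to a rational cohomology torus.
\item[3)] We have $c(d)\ge1+\sum_{p\mid d}(a_p+p-2)$, with equality if $d$ is as in {\rm 2)} and $a_p=2$ for all odd $p\mid d$.
\end{itemize}
\end{theAlph}

In particular, only finitely many degrees occur for primitive $n$-folds. A nonempty set of primes is the set of prime factors of such a degree exactly when its sum is less than $n$. We do not compute $c_p(a)$ for $p$ odd and $a\ge3$, but any estimate for coverings of abelian groups now applies. Nagy, Pach, and Tomon proved that when an abelian group is an irredundant union of $k$ cosets, the intersection of the corresponding subgroups has index $e^{O(k\log\log k)}$ (\cite[Theorem 1.2]{NPT}). Together with Example \ref{ex:C}, this gives $d\le e^{O(n\log\log n)}$ for primitive $n$-folds.

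Minimal primitive varieties are described in \cite[Theorem 3.4]{DJL}, up to \'etale covers, as quotients of products by finite groups. The groups and the number of factors are left undetermined there. They turn out to be governed by a finite field.

\begin{theAlph}\label{D}
Let $X$ be a smooth projective variety whose Albanese morphism is surjective and generically finite. Then $X$ is minimal primitive if, and only if, there exist a finite field $\F_q$, a subgroup $H\subset\F_q^*$ contained in no proper subfield, and simple abelian subvarieties $K_L\subset A_X$, indexed by the $q+1$ lines $L\subset\F_q^2$, such that
\begin{itemize}
\item the sum morphism $\prod_LK_L\to A_X$ is an isogeny;
\item $a_X$ has degree $q^2$ and monodromy group $\F_q^2\rtimes H$, acting affinely on $\F_q^2$;
\item for each $L$, the inertia groups of the branch divisors which are not invariant under $K_L$ generate $L$.
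\end{itemize}
An \'etale cover of $X$ is then birational to $(\prod_LF_L)/\Delta$, where $F_L\to K_L$ is a Galois cover with group $L$ and $\Delta$ is the kernel of the sum map $\prod_LL\to\F_q^2$. Every pair $(\F_q,H)$ occurs.
\end{theAlph}

For $q=2$, these are the varieties of Ein and Lazarsfeld \cite{EL}, which were shown in \cite{CDJ,CJ} to be the only ones with three simple factors. For $q$ prime and $H=1$, one finds \cite[Example 4.1]{DJL}.

In Section \ref{s1}, we read the conditions $\chi=0$ and $p_g=1$ on the irreducible constituents of the monodromy representation. Section \ref{s2} solves the resulting problem on permutation groups; its main result is Theorem \ref{main}. The geometric consequences, including those in dimensions $\le4$, are drawn in Section \ref{s3}. Section \ref{s4} contains the constructions.

\subsection*{Notation}
Varieties are complex and irreducible. A \emph{cover} is a finite surjective morphism between normal projective varieties. The monodromy and the branch divisor of a generically finite morphism are those of its Stein factorization. For an abelian variety $A$, we write $\widehat A$ for its dual and $\ell(A)$ for its number of simple factors, counted with multiplicity.

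\section{Covers of abelian varieties}\label{s1}

Let $Z\to A$ be a Galois cover of an abelian variety, with group $G$. Let $H\subset G$ be a subgroup and set $X:=Z/H$ and $\Omega:=G/H$. A \emph{constituent} is an irreducible representation $\rho$ of $G$ which occurs in the space $\C^\Omega$ of functions on $\Omega$; equivalently, $\rho^H\ne0$.

\subsection{Inertia groups and translations}
Let $D$ be an irreducible component of the branch divisor of $Z\to A$. We denote by $M_D$ the normal subgroup of $G$ generated by the inertia groups above $D$, and by $K_D\subsetneq A$ the identity component of the stabilizer of $D$. For an abelian subvariety $K\subset A$, set
\[N_K:=\prod_{D\,:\,K\not\subset K_D}M_D.\]
By purity of the branch locus, $Z/N_K\to A$ is \'etale outside a $K$-invariant divisor. In particular, $Z/N_A\to A$ is \'etale and $G/N_A$ is abelian. If $h^0(\Omega^1_\wX)=\dim(X)$, the morphism $A_\wX\to A$ is an isogeny, hence
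\begin{equation}\label{alb}
A_\wX=Z/HN_A.
\end{equation}

For an irreducible representation $\rho$ of $G$, let $K_\rho$ be the identity component of the intersection of the $K_D$ such that $\rho$ is non-trivial on $M_D$. It is the connected stabilizer of the branch divisor of $Z/\Ker(\rho)\to A$. We have $K\subset K_\rho$ if, and only if, $\rho$ is trivial on $N_K$.

\begin{lemm}\label{lift}
{\rm 1)} For each $K$, there are an isogeny $\wK\to K$ and a faithful action of $\wK$ on $Z/N_K$ which lifts the translations and commutes with $G/N_K$. The kernel $\Gamma_K$ of the isogeny is thereby a central subgroup of $G/N_K$.

{\rm 2)} The variety $X$ is of general type if, and only if, $N_K\not\subset H$ for all $K\ne0$.
\end{lemm}

\begin{proof}
The cover $Z/N_K\to A$ is \'etale over a dense $K$-invariant open subset. The action of the universal cover of $K$ on this subset lifts uniquely, so the lift commutes with $G/N_K$. It extends to the normal variety $Z/N_K$ by Riemann's extension theorem. The lattice $\pi_1(K)$ acts through the finite group $G/N_K$, and 1) follows.

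If $N_K\subset H$ with $K\ne0$, the group $\wK$ acts non-trivially on $X$, which is therefore not of general type. Conversely, if $X$ is not of general type, it has an \'etale cover $B\times Y$, where $B$ is a non-zero abelian variety (\cite[Theorem 13]{kaw}). By rigidity, $B\times Y\to A$ is equivariant for a homomorphism $B\to A$, whose image $K$ is non-zero. The branch divisor of $X\to A$ is then $K$-invariant, so $N_K$ acts trivially on $\Omega$.
\end{proof}

\subsection{The Euler characteristic}
We recall what we need from generic vanishing. Let $g\colon Y\to B$ be a surjective morphism from a smooth projective variety to an abelian variety, let $P\in{\rm Pic}^0(Y)$ be torsion, and let $\cF$ be a non-zero direct summand of $R^ig_*(\omega_Y\otimes P)$. Set $V^j(\cF):=\{Q\in\widehat B\mid H^j(\cF\otimes Q)\ne0\}$. Then
\begin{itemize}
\item $\cF$ is torsion-free (\cite[Theorem 2.1]{kol});
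\item $V^j(\cF)$ is a finite union of torsion translates of abelian subvarieties of codimension $\ge j$ (Green--Lazarsfeld, Simpson; see \cite[Section 2]{HP});
\item $V^0(\cF)$ is nonempty, and each of its components of codimension $k$ lies in $V^k(\cF)$ (\cite{hac}, \cite[Proposition 3.15]{PP}).
\end{itemize}
In particular, $h^0(\cF)\ge\chi(\cF)\ge0$, and $\chi(\cF)=0$ exactly when $V^0(\cF)\ne\widehat B$.

Let $h\colon\wZ\to A$ be induced by an equivariant desingularization of $Z$. We have $R^ih_*\omega_\wZ=0$ for $i>0$ and $h_*\omega_\wZ=\bigoplus_\rho\rho\otimes\cF_\rho$, where $\cF_\rho$ has rank $\dim(\rho)$. The direct image of $\omega_\wX$ is the $H$-invariant part of this sheaf, so
\begin{equation}\label{sum}
\chi(X)=\sum_\rho\dim(\rho^H)\,\chi(\cF_\rho).
\end{equation}

The next proposition is an equivariant version of \cite[Theorem 3.1]{CDJ}, whose argument we follow. It is closely related to the decomposition theorem of \cite{CJ} and to the description of simple perverse sheaves of Euler characteristic zero in \cite{sch}.

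\begin{prop}\label{chi}
We have $\chi(\cF_\rho)=0$ if, and only if, $K_\rho\ne0$. Hence $\chi(X)=0$ if, and only if, $K_\rho\ne0$ for every constituent $\rho$.
\end{prop}

\begin{proof}
Assume $K:=K_\rho\ne0$. A subgroup of $\wK$ of large prime order acts freely on $A$, hence on an equivariant desingularization of $Z/N_K$. The integer $\chi(Z/N_K)$ is thus divisible by all large primes, so it vanishes. Formula \eqref{sum} for the subgroup $N_K$ gives $\chi(\cF_\rho)=0$.

Assume $\chi(\cF_\rho)=0$. A component of $V^0(\cF_\rho)$ has the form $P+\pi^*\widehat B$, where $P$ is torsion and $\pi\colon A\to B$ is the quotient by an abelian subvariety $K$ of dimension $k>0$. For $Q\in\widehat B$ general, the sheaves $R^i\pi_*(\cF_\rho\otimes P)\otimes Q$ have no higher cohomology, so
\[0\ne H^k(A,\cF_\rho\otimes P\otimes\pi^*Q)=H^0\bigl(B,R^k\pi_*(\cF_\rho\otimes P)\otimes Q\bigr).\]
The torsion-free sheaf $R^k\pi_*(\cF_\rho\otimes P)$ is therefore non-zero at a general point $b$. By base change and Serre duality on the smooth $k$-dimensional fiber $\wZ_b$, the dual of $\rho$ occurs in $H^0(\wZ_b,h^*P^{-1})$.

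Let $g\in G$ fix pointwise a prime divisor $D'\subset\wZ$ which dominates a branch component $D$ with $K\not\subset K_D$. Since $D+K=A$, the divisor $D'$ surjects onto $B$, hence onto the Stein factorization of $\wZ\to B$. So $g$ has a fixed point on each connected component of $\wZ_b$. On such a component, the space of sections of $h^*P^{-1}$ is zero or is spanned by a nowhere vanishing section, and evaluation at the fixed point shows that $g$ acts trivially on it. These elements $g$ generate $N_K$, hence $K\subset K_\rho$.
\end{proof}

\subsection{Primitive varieties}
We use the following facts from \cite{CDJ,CJ}, in the form given in \cite[Lemmas 3.1.4) and 3.3.1)]{DJL}.

\begin{lemm}\label{known}
Let $Y$ be smooth projective of general type, of maximal Albanese dimension, with $\chi(Y)=0$. There is a quotient $B$ of $A_Y$ such that the components of the general nonempty fibers of $Y\to B$ are primitive. The Albanese morphism of a primitive variety is surjective.
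\end{lemm}

For $K\subset A$, let $F_K$ be a component of a general fiber of $X\to A/K$. It is a cover of a translate $a+K$.

\begin{lemm}\label{prim}
Assume that $X$ is of general type and $\chi(X)=0$.
\begin{itemize}
\item[1)] $\wX$ is primitive if, and only if, $\chi(F_K)>0$ for all $K\subsetneq A$.
\item[2)] If $\wX$ is primitive and $K\subsetneq A$, there is a constituent $\rho$ with $K_\rho\cap K$ finite.
\end{itemize}
\end{lemm}

\begin{proof}
The condition in 1) is clearly necessary. Conversely, a proper smooth subvariety with $\chi=0$ through a very general point is of general type and generically finite over its image in $A$. By Lemma \ref{known}, it is swept out by subvarieties with $\chi=0$ which map onto translates of abelian subvarieties $K\subsetneq A$. There are countably many such $K$, so $\chi(F_K)=0$ for one of them.

For 2), let $Z_0$ be a component of the preimage of $F_K$ in $Z$, with stabilizer $G_0$. Then $Z_0\to a+K$ is Galois with group $G_0$ and $F_K=Z_0/(G_0\cap H)$. By Proposition \ref{chi}, there is an irreducible representation $\sigma$ of $G_0$ in $\C^{G_0/(G_0\cap H)}\subset\C^\Omega$ with $K_\sigma=0$. It occurs in the restriction of a constituent $\rho$. The cover $Z_0/\Ker(\sigma)\to a+K$ is \'etale outside the trace of the branch divisor of $Z/\Ker(\rho)$. This trace is a proper closed subset, invariant under $K_\rho\cap K$. The identity component of $K_\rho\cap K$ therefore lies in $K_\sigma=0$.
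\end{proof}

By 1), primitivity is unaffected by connected \'etale covers induced by isogenies.

\subsection{A characterization of rational cohomology tori}
The use of torsion translations to control Chow groups in the next lemma comes from \cite{JY}.

\begin{lemm}\label{dich}
Let $\rho$ be irreducible and set $K:=K_\rho$. If $\rho$ is trivial on $\Gamma_K$, it occurs in $H^0(\omega_\wZ)$. Otherwise, it occurs neither in $H^\bullet(Z,\C)$ nor in $\CH_\bullet(Z)_\C$.
\end{lemm}

\begin{proof}
In the first case, $K$ itself acts on $Z/\Ker(\rho)$, which is thus the pull-back of a Galois cover $Y\to A/K$ with group $G/\Ker(\rho)$. By definition of $K$, the branch divisor of $Y$ has finite stabilizer. By Proposition \ref{chi}, $\rho$ occurs in $H^0(\omega_{\widetilde Y})$. We pull these forms back to $\wZ$ and multiply them by a translation-invariant form on $A$ which restricts to a generator of $H^0(\omega_K)$.

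The $N_K$-invariant parts of $H^\bullet(Z,\C)$ and $\CH_\bullet(Z)_\C$ are the corresponding groups of $Z/N_K$. For the second case, it is enough to see that every $t\in\Gamma_K$ acts trivially on them. For cohomology, this holds because $\wK$ is connected. For a cycle $\alpha$, the class $t_*\alpha$ is the direct image of $[t]\times\alpha$ by the action map. Now $[t]=[0]$ in $\CH_0(\wK)_\Q$, because multiplication by a positive integer on $\wK$ acts bijectively on this group (\cite{bea}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $X$ be a rational cohomology torus of dimension $n$. By \cite[Proposition 1.4]{DJL}, there is a finite morphism onto a torus $A$ which induces an isomorphism in rational cohomology. This torus is projective since $X$ is. Let $\Sigma\subsetneq X$ be a closed subset outside of which $\wX\to X$ is an isomorphism, and let $E$ be its preimage. There is an exact sequence of mixed Hodge structures (\cite[Corollary 5.37]{PS})
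\[H^n(X)\longrightarrow H^n(\wX)\oplus H^n(\Sigma)\longrightarrow H^n(E).\]
Since $\dim(E)<n$, we have $F^nH^n(E)=0$. By strictness, the line $F^nH^n(X)=F^nH^n(A)$ surjects onto the non-zero space $H^0(\omega_\wX)$. Hence $p_g(X)=1$.

Conversely, let $X\to A$ be a cover with $p_g(X)=1$ and Galois closure $Z$. No non-trivial constituent occurs in $H^0(\omega_\wZ)$. By Lemma \ref{dich}, none occurs in $H^\bullet(Z,\C)$, so
\[H^\bullet(X,\C)=H^\bullet(Z,\C)^H=H^\bullet(Z,\C)^G=H^\bullet(A,\C).\]
The same argument applies to Chow groups.
\end{proof}

\begin{coro}\label{rct}
If $X$ is a projective rational cohomology torus of positive dimension, $\chi(X)=0$ and $\wX\to X\to A_X$ is the Albanese morphism of $\wX$.
\end{coro}

\begin{proof}
In \eqref{sum}, the trivial representation contributes $\chi(\omega_A)=0$ and the other constituents have $h^0(\cF_\rho)=0$. Write a holomorphic $1$-form on $\wX$ as $\sum u_idz_i$, where the $dz_i$ come from a basis of $H^0(\Omega^1_{A_X})$. Each $u_i\,dz_1\wedge\dots\wedge dz_n$ is holomorphic, so each $u_i$ is constant. Thus $h^0(\Omega^1_\wX)=n$, and $a_\wX$ factors through $X$ by \eqref{alb}.
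\end{proof}

\section{Coverings of permutation representations}\label{s2}

In this section, $G$ is a finite group acting faithfully and transitively on a set $\Omega$. For a normal subgroup $M$, let $e_M:=\frac1{|M|}\sum_{g\in M}g$, a central idempotent of $\C[G]$. A family $(M_j)_{j\in I}$ of normal subgroups \emph{covers} a subrepresentation $W\subset\C^\Omega$ if
\[\prod_{j\in I}(1-e_{M_j})\,W=0.\]
This means that each irreducible subrepresentation of $W$ is trivial on some $M_j$. We also say that $I$ covers $W$, and we omit $W$ when $W=\C^\Omega$.

\subsection{Solvability}

\begin{lemm}\label{cube}
Let $R_1,\dots,R_s,P$ be normal subgroups of $G$, any two of which centralize each other. If $(R_1,\dots,R_s,P)$ covers and $(R_1,\dots,R_s)$ does not, $P$ is abelian.
\end{lemm}

\begin{proof}
The non-zero operator $E:=\prod(1-e_{R_i})$ is an average of products $\prod(1-g_i)$ with $g_i\in R_i$. We can therefore choose the $g_i$ and $x\in\Omega$ so that $v:=\prod(1-g_i)\delta_x\ne0$, where $\delta_x$ is the indicator function of $x$. Since $Ev=v$, the function $v$ is $P$-invariant. Its support lies in the orbit $Tx$ of the abelian group $T:=\langle g_1,\dots,g_s\rangle$. As $P$ permutes the orbits of $T$, it preserves $Tx$. A transitive abelian permutation group is its own centralizer, so $[P,P]$ fixes $x$. Being normal in $G$, it is trivial.
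\end{proof}

For the regular representation, the next statement holds with ``nilpotent'' in place of ``solvable'', by a theorem of Broline and Garrison (\cite[Chapter 12]{isa}).

\begin{prop}\label{solv}
A minimal element $M$ of the set of kernels of constituents of $\C^\Omega$ is solvable.
\end{prop}

\begin{proof}
We use induction on $|\Omega|$. Let $P$ be the last term of the derived series of $M$ and assume $P\ne1$. If $R\subset M$ is a non-trivial normal subgroup of $G$, the induction hypothesis for $\Omega/R$ shows that $P$ acts trivially on $\Omega/R$. A constituent which is trivial on $R$ is thus trivial on $P$.

Let $R_1,\dots,R_s$ be the minimal normal subgroups of $G$ not contained in $M$. They centralize each other and $P$, and they do not cover. No constituent is faithful, since $M\ne1$ is minimal. Hence $(R_1,\dots,R_s,P)$ covers. By Lemma \ref{cube}, the perfect group $P$ is abelian, a contradiction.
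\end{proof}

\subsection{Weights}

\begin{defi}\label{weight}
A \emph{weight} is a function $\gamma\colon\Z_{>0}\to\Z_{\ge0}\cup\{\infty\}$ with $\gamma(1)=0$ and the following property. Let $p$ be a prime and let $e,b\ge1$. Assume that $\F_p^b$ is an irredundant union of $k$ affine hyperplanes whose linear parts span the dual space, and that these hyperplanes have a common point if $p\nmid e$. Then $\gamma(ep^b)\le\gamma(e)+k-1$.
\end{defi}

Define $c'_p(a)\ge c_p(a)$ in the same way as $c_p(a)$, requiring in addition that one of the subspaces be a hyperplane.

\begin{lemm}\label{weights}
The functions $\gamma_0(d):=\sum_{p\mid d}(a_p+p-2)$ and $\gamma_1(d):=\sum_{p\mid d}(c'_p(a_p)-1)$ are weights.
\end{lemm}

\begin{proof}
Consider $k$ hyperplanes $\{l_j=\beta_j\}$ as in the definition. In suitable affine coordinates, $b$ of them are the coordinate hyperplanes. The product of the equations of the others is a non-zero polynomial vanishing on $(\F_p^*)^b$, so $k-b\ge p-1$. This settles the case of $\gamma_0$.

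If $p\nmid e$, taking the common point as origin gives $c'_p(b)\le k$. For $\gamma_1$, it remains to prove $c'_p(a+b)\le c'_p(a)+k-1$. We use a variant of the series connection of matroids. Let $C_1=\Ker(t),C_2,\dots,C_m$ be subspaces of $\F_p^a$ realizing $c'_p(a)$, where $t$ is a linear form. In $\F_p^a\times\F_p^b$, take the subspaces $C_i\times\F_p^b$ for $i\ne2$, together with
\[C_{2,j}:=\{(x,y)\mid x\in C_2,\ l_j(y)=\beta_jt(x)\},\qquad 1\le j\le k.\]
Their intersection is zero. Their union is everything, because $t(x)\ne0$ when $x$ lies only in $C_2$. If $x_i$ lies only in $C_i$ and $y_j$ only in the $j$-th hyperplane, the points $(x_i,0)$, for $i\ne2$, and $(x_2,t(x_2)y_j)$ show that the union is irredundant.
\end{proof}

We have $c'_p(2)=p+1$, and $\F_p$ is the union of its $p$ points. The lemma therefore gives
\begin{equation}\label{upper}
c_p(a)\le p+1+(a-2)(p-1)\qquad\text{for }a\ge2.
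\end{equation}

\subsection{The main inequality}
For abelian subvarieties $S_j$ of an abelian variety and a set $I$ of indices, we write $S_I:=\sum_{j\in I}S_j$. Similarly, $M_I:=\prod_{j\in I}M_j$.

\begin{theo}\label{main}
Let $V$ be a non-zero abelian variety. Let $(S_j,M_j)_{j\in J}$ be a finite family, where $S_j$ is a non-zero abelian subvariety of $V$ and $M_j$ a normal subgroup of $G$. Assume that
\begin{itemize}
\item[(i)] $M_J$ is transitive on $\Omega$;
\item[(ii)] every $I\subset J$ with $S_I=V$ covers;
\item[(iii)] for every non-zero abelian subvariety $U\subset V$, some $I\subset J$ with $S_I+U=V$ does not cover.
\end{itemize}
Then $\ell(V)>\gamma(|\Omega|)$ for every weight $\gamma$.
\end{theo}

Changing one subgroup at a time until only hyperplanes remain is the method of Szegedy for coset coverings of abelian groups (\cite{sze}; see also \cite[Section 4]{NPT}). Here $G$ is arbitrary and, when $V$ has isogenous factors, the $S_j$ need not be sums of factors of one decomposition of $V$. To deal with this, we organize the induction as in proofs of min-max theorems for matroids.

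\begin{proof}
Writing each $S_j$ as a sum of simple subvarieties and repeating $M_j$, we may assume that the $S_j$ are simple. There are five steps.

\medskip\noindent{\bf Step 1.} \emph{Reduction to nilpotent groups.}

Write $\Omega=G/H$. For each prime $p$, choose a Sylow $p$-subgroup $G_p$ of $G$ which contains a Sylow $p$-subgroup of $H$. For a subgroup $M$, set $M^\flat:=\prod_p(M\cap G_p)$, a subgroup of the direct product $G^\flat=\prod_pG_p$. We have $|H^\flat|=|H|$. If $M$ is normal, so is $M^\flat$, and
\[|M^\flat|=|M|,\qquad|M^\flat\cap H^\flat|=|M\cap H|.\]
Hence $M^\flat$ has as many orbits on $G^\flat/H^\flat$ as $M$ has on $\Omega$. Comparing orders also gives $(MM')^\flat=M^\flat M'^\flat$ for normal subgroups $M$ and $M'$. Now the rank of the projector $\prod_{j\in I}(1-e_{M_j})$ is its trace
\[\sum_{I'\subset I}(-1)^{|I'|}\,|\Omega/M_{I'}|.\]
So (i), (ii), and (iii) hold for the $M_j^\flat$ acting on $G^\flat/H^\flat$, a set with $|\Omega|$ elements. After dividing by the kernel of this action, we may assume that $G$ is nilpotent.

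\medskip\noindent{\bf Step 2.} \emph{A statement suited to induction.}

For a normal subgroup $N$, let $\gamma(N)$ be the value of $\gamma$ at the common size of its orbits. A \emph{system} consists of
\begin{itemize}
\item an abelian variety $V$ and a finite family $(S_j,M_j)_{j\in J}$, with $S_j\subset V$ simple or zero and $M_j$ normal in $G$;
\item a normal subgroup $N$ with $\gamma(N)<\infty$;
\item a non-zero subrepresentation $W\subset\C^\Omega$, stable under multiplication by $N$-invariant functions, such that every $I$ with $S_I=V$ covers $W$.
\end{itemize}
Its \emph{size} is $\ell(V)+|G/N|$. A pair $(U,R)$, where $U\subset V$ is an abelian subvariety and $R\supset N$ a normal subgroup, is \emph{admissible} if, for each $j$, we have $S_j\subset U$ or $M_j\subset R$. Its \emph{cost} is $\ell(U)+\gamma(R)$. We will prove the following.

\smallskip\noindent{\bf Claim.} \emph{Every system has an admissible pair of smaller cost than $(V,N)$.}

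\medskip\noindent{\bf Step 3.} \emph{Lowering the cost.}

Let $(U,R)$ be admissible of finite cost. Assume that some $I$ with $S_I+U=V$ does not cover $W$, and that the claim holds for all systems of size $\le\ell(U)+|G/R|$. We show that there is an admissible pair of smaller cost than $(U,R)$.

Set $I_0:=\{j\in I\mid M_j\subset R\}$ and $V':=V/S_{I_0}$. By admissibility, $U\to V'$ is surjective. The space $W':=\prod_{j\in I_0}(1-e_{M_j})W$ is non-zero and stable under multiplication by $R$-invariant functions. Keep only the indices $j$ with $S_j\subset U$, and replace $S_j$ by its image in $V'$. If the images indexed by $I'$ generate $V'$, then $I'\cup I_0$ covers $W$, so $I'$ covers $W'$. Together with $R$ and $W'$, these data thus form a system.

The claim gives an admissible pair $(U',R')$ for it with $\ell(U')+\gamma(R')<\ell(V')+\gamma(R)$. Let $U''$ be the identity component of the preimage of $U'$ in $U$. The pair $(U'',R')$ is admissible for the original system. Its cost is smaller than that of $(U,R)$, because $\ell(U)-\ell(U'')=\ell(V')-\ell(U')$.

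\medskip\noindent{\bf Step 4.} \emph{Proof of the claim.}

Choose a counterexample of least size and, among those, with $\sum|M_j|$ least. Let $c$ be the cost of $(V,N)$. No $M_j$ lies in $N$, since such an index could be deleted. Moreover $S_J=V$, since $(S_J,N)$ is admissible.

For every $U\ne0$, some $I$ with $S_I+U=V$ does not cover $W$. Otherwise, replacing $V$ by $V/U$ would give a smaller system, and the preimage of a pair given by the claim would have cost $<c$. By Step 3, it follows that
\begin{equation}\label{gap}
\text{every admissible pair $(U,R)\ne(V,N)$ with $U\ne0$ has cost $>c$.}
\end{equation}

Fix $i\in J$. Either delete $i$, or replace $M_i$ by a proper subgroup $M'_i$ which is normal in $G$. The result is a system, so it has an admissible pair $(U,R)$ of cost $<c$. This pair is not admissible for the original system, hence $S_i\not\subset U$. But $(U+S_i,R)$ is admissible for it and has cost $\le c$. By \eqref{gap}, we get $R=N$. Therefore $U$ contains $S_j$ for all $j\ne i$ and, in the second case, $M'_i\subset N$.

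We have shown that $\prod_JS_j\to V$ is an isogeny, and that every proper subgroup of $M_j$ which is normal in $G$ lies in $N$. Since $G$ is nilpotent, $M_j$ is a $p_j$-group for some prime $p_j$, and $M_jN/N$ is central of order $p_j$ in $G/N$.

Let $Q_j$ be the group of permutations of $\Omega/N$ induced by $M_j$. It has order $p_j$, since otherwise $(S_{J\smallsetminus\{j\}},NM_j)$ would have cost $c-1$. The group $Q$ generated by the $Q_j$ is central in a transitive group, so it acts freely on $\Omega/N$. Each character $\lambda\in Q^\vee$ therefore has a nowhere vanishing eigenfunction $u_\lambda$ on $\Omega/N$.

Fix a subspace $\sigma\subset W$ which is irreducible under $NM_J$. The subspace $u_\lambda\sigma\subset W$ is isomorphic to $\sigma\otimes\lambda$. Since $J$ covers $W$, the sets
\[\Pi_j:=\{\lambda\in Q^\vee\mid\sigma\otimes\lambda\text{ is trivial on }M_j\}\]
have union $Q^\vee$. Each is empty or a coset of the annihilator of $Q_j$, so membership depends only on the $p_j$-primary component of $\lambda$. Hence, for some prime $p$, those with $p_j=p$ already have union $Q^\vee$. Extract from them an irredundant family, indexed by $I$. The $Q_j$, for $j\in I$, generate a group $Q_I\simeq\F_p^b$. The images of the $\Pi_j$ express $Q_I^\vee$ as an irredundant union of affine hyperplanes whose linear parts span the dual space.

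Assume that $p$ does not divide the size of the orbits of $N$. Then any normal $p$-subgroup of $G$ which preserves each orbit of $N$ has a fixed point, hence is trivial. So the $M_j$, for $j\in I$, are central of order $p$ and $M_I\to Q_I$ is bijective. The group $M_I$ acts on $\sigma$ by a character, whose inverse is a common point of our hyperplanes.

In all cases, Definition \ref{weight} gives $\gamma(NM_I)\le\gamma(N)+|I|-1$. The admissible pair $(S_{J\smallsetminus I},NM_I)$ then has cost $<c$, a contradiction.

\medskip\noindent{\bf Step 5.} \emph{Conclusion.}

By (ii), the data of the theorem form a system with $N=1$ and $W=\C^\Omega$. Let $(U,R)$ be an admissible pair of least cost. By the claim, this cost is $<\ell(V)$. By (iii) and Step 3, we have $U=0$. So $R$ contains $M_J$ and the cost is $\gamma(|\Omega|)$ by (i).
\end{proof}

\section{The Albanese morphism when $\chi=0$}\label{s3}

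In the next two proofs, $Z\to A:=A_X$ is the Galois closure of the Stein factorization of $a_X$, and we use the notation of Section \ref{s1}. The group $G$ acts faithfully on $\Omega$, and $N_A$ is transitive by \eqref{alb}.

\subsection{Degree and monodromy of primitive varieties}

\begin{proof}[Proof of Theorem \ref{C}.1)]
We apply Theorem \ref{main} to $V:=\widehat A$ and the pairs $(\widehat{A/K_D},M_D)$, where $D$ runs over the branch components. Condition (i) is the transitivity of $N_A$. If $S_I=V$, a constituent which is non-trivial on $M_D$ for all $D\in I$ would have $K_\rho=0$. So (ii) follows from Proposition \ref{chi}. For (iii), write $U=\widehat{A/K}$ with $K\subsetneq A$, choose $\rho$ as in Lemma \ref{prim}.2), and let $I$ be the set of $D$ such that $\rho$ is non-trivial on $M_D$. We obtain
\begin{equation}\label{ineq}
\ell(A_X)\ge1+\gamma_0(d)\qquad\text{and}\qquad\ell(A_X)\ge1+\gamma_1(d)\ge c(d).
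\end{equation}
Since $c_p(1)=\infty$, no $a_p$ equals $1$.

Given $D$, choose a constituent $\rho$ with $K_\rho\cap K_D$ finite. Decreasing $\Ker(\rho)$ decreases $K_\rho$, so we may assume that $\Ker(\rho)$ is minimal. Since $K_\rho\ne0$, we have $K_\rho\not\subset K_D$, hence $M_D\subset\Ker(\rho)$. By Proposition \ref{solv}, all the $M_D$ are solvable. So is their product $N_A$, and $G/N_A$ is abelian.
\end{proof}

\subsection{The classification of minimal primitive varieties}

\begin{proof}[Proof of Theorem \ref{D}]
In the first two steps, $X$ is minimal primitive.

\medskip\noindent{\bf Step 1.} \emph{The simple factors.}

Let $H_1,\dots,H_m$ be the subgroups of $G$ which are minimal among those strictly containing $H$. Since $Z/H_i$ is not of general type, Lemma \ref{lift}.2) gives a simple $K_i\subset A$ with $N_i:=N_{K_i}\subset H_i$. By the same lemma, $N_i\ne1$. For $i\ne j$, the normal subgroup $N_i\cap N_j$ lies in $H_i\cap H_j=H$, hence is trivial. So $N_i$ and $N_j$ centralize each other.

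A constituent $\rho$ has a non-zero vector fixed by $HN_{K_\rho}$. This group strictly contains $H$ because $K_\rho\ne0$, so it contains some $N_i$, on which $\rho$ is then trivial. Thus $(N_1,\dots,N_m)$ covers. Moreover, by Lemma \ref{prim}.2), any subfamily $(N_i)_{i\in I}$ which covers satisfies $\sum_IK_i=A$.

For each $i$, there is a branch component $D$ with $K_i\not\subset K_D$. Then $M_D\subset N_i$, so $M_D\not\subset N_j$ and $K_j\subset K_D$ for $j\ne i$. Hence $K_i\not\subset\sum_{j\ne i}K_j$. It follows that $\prod K_i\to A$ is an isogeny and that no proper subfamily of the $N_i$ covers.

\medskip\noindent{\bf Step 2.} \emph{The finite field.}

By Lemma \ref{cube}, the $N_i$ are abelian. So is the transitive group $N_A$ which they generate. Hence $G=N_A\rtimes H$, the group $H$ is abelian and acts faithfully on $N_A$, and $\C^\Omega$ is the regular representation of $N_A$. The subgroups containing $H$ correspond to the $\Z[H]$-submodules of $N_A$, so the $N_i$ are exactly its simple submodules.

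Every character of $N_A$ is trivial on some $N_i$, so the sum $N_A=\sum N_i$ is not direct. This semisimple module therefore contains the square of a simple module. As $H$ is abelian, that simple module is a finite field $\F_q$, generated by the image of $H$. Every character of $\F_q^2$ factors through an $\F_q$-linear form, so the $q+1$ lines of $\F_q^2$ cover. By Step 1, they are all the $N_i$. Hence $N_A=\F_q^2$, and the three conditions of the theorem hold.

\medskip\noindent{\bf Step 3.} \emph{The product structure and the converse.}

Assume only the three conditions. Distinct lines meet trivially, so each branch component is invariant under all the $K_L$ but one. The pull-back of $Z$ to $\prod K_L$ is thus \'etale exactly over a product $\prod U_L$ of open subsets. The homomorphism $\pi_1(U_L)\to G/L$ kills the loops around the boundary, so it factors through $\pi_1(K_L)$. It becomes trivial if we pull back further by multiplication by $|G|$, which we do. The image of $\pi_1(U_L)$ in $G$ is then $L$, since it contains the inertia groups which generate $L$. This defines $F_L\to K_L$, and the pull-back of $Z/H$ is $(\prod F_L)/\Delta$.

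Proposition \ref{cons} below, whose proof uses only Section \ref{s1}, shows that the desingularizations of this variety are primitive. Hence $X$ is primitive. The $H$-invariant subgroups of $\F_q^2$ are its $\F_q$-subspaces, so any subgroup strictly containing $H$ contains some $L=N_{K_L}$. By Lemma \ref{lift}.2), $X$ is minimal. For the existence statement, see Example \ref{ex:D}.
\end{proof}

\subsection{The general case and low dimensions}
By Corollary \ref{rct}, the following theorem proves that the conditions in Theorem \ref{B} are necessary.

\begin{theo}\label{gen}
Let $X$ be a smooth projective variety of general type, of maximal Albanese dimension, with $\chi(X)=0$, and let $d$ be the degree of $a_X$ onto its image. There is a prime $p$ such that $p^2\mid d$ and both $\dim(X)$ and $\ell(A_X)$ are at least $p+1$. If one of them equals $p+1$, then $d=p^2$ and $X$ is minimal primitive.
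\end{theo}

\begin{proof}
Let $F$ be a primitive subvariety through a very general point, given by Lemma \ref{known}. The morphism $A_F\to A_X$ is an isogeny onto its image $K$. By countability, $a_X(X)$ is $K$-invariant and $F$ is a component of a general fiber of $X\to a_X(X)/K$. The components of this fiber all have the same degree over their image, so the Albanese degree $d'>1$ of $F$ divides $d$.

Let $p$ be a prime factor of $d'$. By Theorem \ref{C}.1) and \eqref{ineq}, we have $p^2\mid d'$ and
\[\dim(F)\ge\ell(K)\ge1+\gamma_0(d')\ge p+1.\]
If $\dim(X)$ or $\ell(A_X)$ equals $p+1$, then $F=X$ and $\gamma_0(d)=p$, so $d=p^2$. A variety lying strictly between $X$ and $A_X$ has $\chi=0$ by \eqref{sum}, and its Albanese degree divides $p$. By what precedes, it is not of general type.
\end{proof}

We can now extend \cite[Theorem B]{DJL}, with the terminology of that article.

\begin{coro}\label{low}
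Let $X$ be a rational cohomology torus, with arbitrary normal singularities.
\begin{itemize}
\item[1)] If $\dim(X)\le3$, then $X$ is an Iitaka torus tower or has an \'etale cover which is a Chen--Hacon threefold.
\item[2)] If $X$ is a fourfold of general type, one of the following holds:
\begin{itemize}
\item[(a)] $X$ is fibered over a curve, and an \'etale cover of the general fiber is an Ein--Lazarsfeld threefold;
\item[(b)] $\wX$ is as in Theorem \ref{D}, with $q=2$ or $q=3$;
\item[(c)] $\wX$ is primitive of Albanese degree $8$, and $\ell(A_X)=4$.
\end{itemize}
\end{itemize}
\end{coro}

\begin{proof}
By Theorems \ref{gen} and \ref{D}, a cover of general type of an abelian variety with $\chi=0$ has dimension $\ge3$. In dimension $3$, it has an \'etale cover which is an Ein--Lazarsfeld threefold, so its singularities are rational. Item 1) then follows from \cite[Theorems A and B]{DJL}.

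In 2), if $\wX$ is not primitive, Lemma \ref{prim}.1) gives (a). Otherwise, by \eqref{ineq}, either $d=4$, or $d\in\{8,9\}$ and $\ell(A_X)=4$. If $d=4$, there are at most three non-trivial constituents $\rho$. Choose a simple subvariety in each $K_\rho$. By Lemma \ref{prim}.2), these generate $A_X$, so $\ell(A_X)=3$. Theorem \ref{gen} now gives (b) when $d$ is $4$ or $9$.
\end{proof}

Case (c) occurs (Example \ref{ex:C}), but we do not list the corresponding fourfolds.

\section{Realization of the bounds}\label{s4}

The following construction extends those of \cite{EL} and \cite[Examples 4.1 and 4.3]{DJL}, where the twist by torsion line bundles, due to Chen and Hacon, is also used.

Let $C$ be a finite abelian group which is the union of proper subgroups $C_1,\dots,C_m$ with trivial intersection. Let $G$ be the character group of $C$ and let $N_i\ne1$ be the annihilator of $C_i$. The $N_i$ generate $G$. For each $i$, choose
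\begin{itemize}
\item a non-zero abelian variety $K_i$;
\item a Galois cover $F_i\to K_i$ with group $N_i$, whose branch components are ample and whose inertia groups generate $N_i$;
\item a homomorphism $\tau_i\colon\pi_1(K_i)\to G$.
\end{itemize}
We can always take $F_i$ smooth: use a fiber product of simple cyclic covers branched along general very ample divisors, one for each cyclic factor of $N_i$.

Let $U_i\subset K_i$ be the complement of the branch divisor and let $\mu_i\colon\pi_1(U_i)\to N_i$ be the monodromy. The homomorphism $\sum(\mu_i+\tau_i)$ on $\pi_1(\prod U_i)$ defines a Galois cover $X\to A:=\prod K_i$ with group $G$. If $F'_i\to K_i$ is the normal, possibly disconnected, $G$-cover defined by $\mu_i+\tau_i$, then
\begin{equation}\label{quot}
X=(F'_1\times\dots\times F'_m)/\Ker(G^m\to G).
\end{equation}
In particular, $X$ has quotient singularities when the $F_i$ are smooth.

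\begin{prop}\label{cons}
The variety $X$ is of general type and $\chi(X)=0$.
\begin{itemize}
\item[1)] If the $K_i$ are simple and the union $C=\bigcup C_i$ is irredundant, $\wX$ is primitive.
\item[2)] If each $\tau_i$ surjects onto $G/N_i$, the variety $X$ is a rational cohomology torus.
\end{itemize}
In both cases, the Albanese variety is $A$ and the Albanese degree is $|C|$.
\end{prop}

The $\tau_i$ can be chosen as in 2) whenever each $C_i$ is generated by $2\dim(K_i)$ elements.

\begin{proof}
The branch divisor is ample, so $X$ is of general type by Lemma \ref{lift}.2). For a character $\lambda\in C$ of $G$, we have $K_\lambda=\prod_{i\,:\,\lambda\in C_i}K_i\ne0$. So $\chi(X)=0$ by Proposition \ref{chi}.

For 1), let $0\ne K\subsetneq A$. Choose $i$ with $K_i\not\subset K$, and $\lambda$ lying only in $C_i$. The branch divisor of $X/\Ker(\lambda)$ is the pull-back of an ample divisor on $A/K_i$. It cuts a reduced ample divisor on a general translate $a+K$. The restriction of $\lambda$ to the Galois group of $F_K\to a+K$ is ramified along all of this divisor. Hence $\chi(F_K)>0$ by Proposition \ref{chi}, and Lemma \ref{prim}.1) applies.

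For 2), by \eqref{quot}, the $\lambda$-eigenspace of $H^\bullet(X,\C)$ is the tensor product of those of the $H^\bullet(F'_i,\C)$. If $\lambda$ is non-trivial and lies in $C_i$, the $i$-th factor is the cohomology of a non-trivial rank-one local system on $K_i$, which vanishes. So $H^\bullet(X,\C)=H^\bullet(A,\C)$.

In both cases, $h^0(\Omega^1_\wX)=\dim(X)$, by Lemma \ref{known} or Corollary \ref{rct}. Since $N_A=G$, the last assertion follows from \eqref{alb}.
\end{proof}

\begin{exam}[The pairs of Theorem \ref{B}]
Let $L_1,\dots,L_{p+1}$ be the lines of $\F_p^2$. For $d=p^2$, take $C=\F_p^2$ and $C_i=L_i$, so that $m=p+1$. For $d=p^2e$ with $e>1$, take $m=p+2$ and
\[C=\F_p^2\times\Z/e\Z,\qquad C_i=L_i\times\Z/e\Z\quad(1\le i\le p+1),\qquad C_{p+2}=\F_p^2\times\{0\}.\]
Each $C_i$ is generated by two elements. Given $n\ge m$, let the $K_i$ be products of elliptic curves, of total dimension $n$. Proposition \ref{cons}.2) gives a rational cohomology torus of general type with quotient singularities, of Albanese degree $d$, with $\dim(X)=\ell(A_X)=n$. This completes the proof of Theorem \ref{B}.
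\end{exam}

\begin{exam}[Primitive varieties of every possible degree]\label{ex:C}
Let $C=\bigcup_{i=1}^mC_i$ and $C'=\bigcup_{j=1}^{m'}C'_j$ be irredundant unions of proper subgroups with trivial intersection. The subgroups $C_i\times C'$, for $i\ne1$, and $C_1\times C'_j$ express $C\times C'$ in the same way, with $m+m'-1$ members.

If all the $a_p$ are at least $2$, the group $\prod_{p\mid d}\F_p^{a_p}$ is therefore such a union with $c(d)$ members, and $c(d)$ is finite by \eqref{upper}. Simple abelian varieties exist in every dimension, so Proposition \ref{cons} proves Theorem \ref{C}.2). The first inequality of \eqref{ineq}, applied to these varieties, gives $c(d)\ge1+\gamma_0(d)$. Together with \eqref{upper}, this proves Theorem \ref{C}.3).

The group $\Z/2\Z\times\Z/4\Z$ is the irredundant union of its four maximal cyclic subgroups. Taking elliptic curves for the $K_i$ gives rational cohomology tori as in Corollary \ref{low}.2)(c).
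\end{exam}

\begin{exam}[Minimal primitive varieties for every finite field]\label{ex:D}
Let $H\subset\F_q^*$ be contained in no proper subfield. For each line $L\subset\F_q^2$, consider an elliptic curve with two punctures. Send the two standard generators of its fundamental group to a generator of $H$ and to $1$, and the loops around the punctures to opposite non-zero elements of $L$. This defines a Galois cover $F_L$ with group $L\rtimes H$, whose inertia groups generate $L$. The group $H$ acts by translations on the elliptic curve $E_L:=F_L/L$. Letting $H$ act diagonally, we get a cover
\[X:=\Bigl(\prod_LF_L\Bigr)\Big/(\Delta\rtimes H)\longrightarrow A:=\Bigl(\prod_LE_L\Bigr)\Big/H\]
with monodromy group $\F_q^2\rtimes H$. Its pull-back to $\prod E_L$ is as in Proposition \ref{cons}.1), so $A_\wX=A$ by \eqref{alb}, and $\wX$ satisfies the conditions of Theorem \ref{D}.

When $H\ne1$, the Albanese morphism is not Galois and its monodromy group is not nilpotent. So ``solvable'' cannot be replaced by ``nilpotent'' in Theorem \ref{C}. Taking for $q$ an odd prime $p$ also shows that an Albanese morphism of degree $p^2$ need not be birationally a $(\Z/p\Z)^2$-cover, contrary to the wording of \cite[Theorem 3.7]{DJL}. In this example, it becomes one after an \'etale base change.
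\end{exam}

\end{document}
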